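\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\jj}{{\mathbb{J}}}
\newcommand{\cp}{{\mathbb{CP}}}
\newcommand{\haus}{{\mathcal{H}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Singularities of orthogonal complex structures\\ and slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal geometric application of slice regular functions concerns the classification of orthogonal complex structures on $\rr^4\setminus\Lambda$, with $\Lambda$ closed. Salamon and Viaclovsky solved this problem when $\Lambda$ has zero length or is a circle. Gentili, Salamon and Stoppato treated a parabola.
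This article solves it for every closed set of Hausdorff dimension at most $7/3$, hence for all rectifiable curves and surfaces. Up to conformal maps there are only two structures: the constant one, and the one on $\hh\setminus\rr$ that underlies slice regularity. For structures induced, on some open set, by a slice regular function, the same conclusion holds under the optimal hypothesis $\haus^3(\Lambda)=0$.
The proof rests on a classification of singularities as removable, essential or poles. An a priori energy estimate excludes essential singularities. Poles are determined completely: they are either centers of inversion or points of real analytic curves, near which the structure is induced by a slice regular function. A Casorati-Weierstrass Theorem is also proven.
\end{abstract}


\section{Introduction}

Let $\hh$ be the algebra of quaternions, with Euclidean product $\langle p,q\rangle=\re(p\bar q)$ and orthonormal basis $e_0=1,e_1=i,e_2=j,e_3=k$. Let $\s=\{q\in\hh:q^2=-1\}$ and, for $I\in\s$, let $\cc_I=\rr+I\rr$. Following Gentili and Struppa \cite{GS}, a function $f:\Omega\to\hh$ is called \emph{(slice) regular} if $(\partial_x+I\partial_y)f(x+Iy)=0$ for all $I\in\s$. Its natural domains are the \emph{symmetric slice domains}: those that meet $\rr$ and are unions of spheres $x+y\s$. On such a domain, the Representation Formula of \cite{CGSS} gives
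\begin{equation}\label{stem}
f(x+Iy)=\alpha(z)+I\beta(z),\qquad \alpha_x=\beta_y,\quad \alpha_y=-\beta_x,
\end{equation}
for suitable $\hh$-valued functions $\alpha,\beta$ of $z=x+iy$.

Stoppato \cite{St} divided the singularities of regular functions into removable singularities, poles and essential singularities. She proved that the \emph{semiregular} functions, those with at worst poles, form a division ring for the regular product $*$, and she established a Casorati-Weierstrass Theorem. Theorems of Picard type followed in \cite{BW,RZ}. The theory contains another singular object, namely the complex structure on which it is built, which degenerates along the whole real axis. This structure belongs to the following class.

\begin{definition}
An \emph{orthogonal complex structure} (OCS) on an open set $\Omega\subseteq\hh$ is a $C^1$ map $J:\Omega\to\s$ such that
\begin{equation}\label{ocs}
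dJ(Jv)=J\,dJ(v)\qquad\text{for all }v\in\hh .
\end{equation}
\end{definition}

Left multiplication by $J$ is then an integrable almost complex structure compatible with the metric and the orientation, and all such structures arise in this way (see \cite{SV,GSS}). The notion is invariant under M\"obius transformations, by which we mean the orientation preserving conformal maps of $S^4=\hh\cup\{\infty\}$. The basic examples are the constants, their images $(q-p)I(q-p)^{-1}$ under inversion, and the structure
$$\jj(q)=\frac{\im q}{|\im q|}\qquad\text{on }\hh\setminus\rr .$$
Wood \cite{W} proved that an OCS on all of $\hh$ is constant. Salamon and Viaclovsky \cite{SV} obtained the next result, where $\haus^d$ denotes Hausdorff measure.

\begin{theorem}\label{known}
Let $J$ be an OCS on $\hh\setminus\Lambda$, with $\Lambda$ closed. If $\haus^1(\Lambda)=0$, then $J$ is M\"obius equivalent to a constant. If $\Lambda$ is a circle or a line, then $J$ is M\"obius equivalent to a constant or to $\jj$.
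\end{theorem}

Gentili, Salamon and Stoppato \cite{GSS} pointed out that, for other closed sets $\Lambda$, both existence and classification were open. They brought regular functions into the problem by showing that, if a regular function $f$ maps an open set $V\subseteq\hh\setminus\rr$ diffeomorphically onto its image, then
$$\jj^f=\jj\circ f^{-1}$$
is an OCS on $f(V)$. It is said to be \emph{induced} by $f$. Using $f(q)=q^2+qi$, they proved that the complement of a parabola is not the maximal domain of any OCS. The method was developed further in \cite{A}; see the introduction of \cite{GPS} for an account.

Our main result needs no assumption on the shape of $\Lambda$. Throughout, $\dim$ denotes Hausdorff dimension.

\begin{theorem}[Liouville]\label{main}
Let $\Lambda\subset\hh$ be closed and let $J$ be an OCS on $\hh\setminus\Lambda$. Suppose that one of the following holds:
\begin{enumerate}
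\item[(i)] $\dim\Lambda\le 7/3$;
\item[(ii)] $\haus^3(\Lambda)=0$ and, on some non empty open set, $J$ is induced by a regular function.
\end{enumerate}
Then there exist $\psi_0,\psi_2\in\im\hh$ and $\psi_1\in\hh$ such that
\begin{equation}\label{standard}
J=\frac{\psi}{|\psi|},\qquad \psi(q)=\psi_0+\im(q\psi_1)+q\psi_2\bar q .
\end{equation}
In particular, $J$ is M\"obius equivalent to a constant or to $\jj$, and its maximal domain in $S^4$ is the complement of a point or of a round circle.
\end{theorem}

Case (i) covers every closed set contained in a countable union of Lipschitz surfaces. The conclusion fails in dimension $3$, even for induced structures with $\hh\setminus\Lambda$ connected and $\haus^3(\Lambda)$ arbitrarily small (Example \ref{sharp}). Thus (i) reaches the largest possible integer dimension, and the size condition in (ii) is optimal. The number $7/3$ comes from our estimates: we do not know whether $\haus^3(\Lambda)=0$ alone is sufficient.

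Theorem \ref{main} derives from a local theory, modeled on that of \cite{St}. We call a non removable singularity of $J$ a \emph{pole} if $|dJ|^2$ is integrable near it, and \emph{essential} otherwise.

\begin{theorem}\label{local}
Let $U\subseteq\hh$ be a domain, let $\Lambda$ be closed in $U$ with $\haus^3(\Lambda)=0$, and let $J$ be an OCS on $U\setminus\Lambda$. If $\dim\Lambda\le7/3$, then $J$ has no essential singularities. In any case, at each pole $p$ exactly one of the following holds:
\begin{enumerate}
\item $J=\jj^f$ near $p$, where $f(q)=p+\sum_{n\ge1}q^na_n$ is regular near $0$ and $a_1\ne0$;
\item $J(q)=(q-p)I(q-p)^{-1}$ throughout $U\setminus\Lambda$, for some $I\in\s$.
\end{enumerate}
\end{theorem}

Regular functions, which entered the subject as a source of examples, therefore account for all non isolated poles.

Sections \ref{sec:twistor} and \ref{sec:analytic} collect known material. In Section \ref{sec:energy} we prove that the energy $\int|dJ|^2$ is automatically finite near a set of dimension at most $7/3$. The proofs in \cite{SV,GSS} use the extension theorems of Shiffman and Bishop, which require either $\haus^1(\Lambda)=0$ or an auxiliary complex surface lying over $\Lambda$; in the six-dimensional work \cite{BSV}, finite energy is a hypothesis. We treat \eqref{ocs} instead as an equation of Beltrami type and solve it below the exponent $2$, a strategy used by Iwaniec and Martin \cite{IM} for quasiregular maps.

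In Section \ref{sec:classification} we classify the singularities and show that, where the energy is finite, the graphs of $J$ and $-J$ together close up to an analytic surface. Section \ref{sec:poles} describes the poles and completes the proof of Theorem \ref{local}. Section \ref{sec:liouville} contains a second energy estimate, for ruled graphs, and the proof of Theorem \ref{main}. It also describes the injective regular functions whose omitted set is $\haus^3$-null. The Casorati-Weierstrass Theorem is proven in Section \ref{sec:casorati}.


\section{Twistorial prerequisites}\label{sec:twistor}

The facts in this Section can be found, in various notations, in \cite{SV,GSS}. Regard $\hh^2$ as a complex vector space through left multiplication by $\cc=\cc_i$. The \emph{twistor projection} is
$$\pi:\cp^3\to S^4,\qquad \pi[a,b]=a^{-1}b,$$
and its fibers are pairwise disjoint projective lines. The map $[a,b]\mapsto(a^{-1}b,a^{-1}ia)$ identifies $\pi^{-1}(\hh)$ with $\hh\times\s$. The complex structure at $(q,I)$ becomes left multiplication by $I$ on both summands of the tangent space $\hh\oplus\cc_I^\perp$. Hence \eqref{ocs} says that the graph $X$ of $J$ is a complex surface. In particular, $J$ is real analytic.

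The antiholomorphic involution $\sigma[a,b]=[ja,jb]$ maps $(q,I)$ to $(q,-I)$, so that $\sigma X$ is the graph of the OCS $-J$. A matrix $(m_{kl})\in GL(2,\hh)$ acts holomorphically on $\cp^3$ from the right. This action commutes with $\sigma$, covers the M\"obius transformation
\begin{equation}\label{moebius}
q\mapsto(m_{11}+qm_{21})^{-1}(m_{12}+qm_{22}),
\end{equation}
and takes the graph of an OCS to the graph of its push-forward. We may thus consider OCSs on open subsets of $S^4$.

Let $\hh_\cc$ be the space of pairs $F=(\alpha,\beta)\in\hh^2$, with complex structure $(\alpha,\beta)\mapsto(-\beta,\alpha)$ and conjugation $\bar F=(\alpha,-\beta)$. The lines that miss $\pi^{-1}(\infty)$ are the sets
$$\ell_F=\{[a,a\alpha+ia\beta]:a\ne0\}=\{(\alpha+I\beta,I):I\in\s\}.$$
The map $F\mapsto\ell_F$ is a holomorphic chart of the Grassmannian $\mathbb G$ of lines, and $\sigma\ell_F=\ell_{\bar F}$. The equations in \eqref{stem} say that $F(z)=(\alpha(z),\beta(z))$ is holomorphic. The graph of $\jj^f$ is an open piece of the ruled surface swept out by the lines $\ell_{F(z)}$.

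A complex quadratic form $Q$ on $\hh^2$ is called \emph{real} if $Q(ja,jb)=\overline{Q(a,b)}$.

\begin{lemma}\label{quadrics}
There is a real linear isomorphism $\psi\mapsto Q_\psi$ from the space of polynomials $\psi$ as in \eqref{standard} onto the space of real quadratic forms, such that $Q_\psi$ vanishes at $(q,I)$ if and only if $\psi(q)\in\rr I$. The coefficient $\psi_m$ corresponds to the part of $Q_\psi$ of degree $m$ in $b$.
\end{lemma}

\begin{proof}
Define $Q_\psi(a,b)\in\cc$ by requiring that
$$a\psi_0\bar a+\im(b\psi_1\bar a)+b\psi_2\bar b\ \in\ \rr i+Q_\psi(a,b)j .$$
Since $j\bar\lambda=\lambda j$ for $\lambda\in\cc$, this is a real quadratic form. For $b=aq$ the left-hand side is $a\psi(q)\bar a$, which lies in $\rr i$ exactly when $\psi(q)\in\rr\, a^{-1}ia$. In particular $\psi\mapsto Q_\psi$ is injective. Both spaces have dimension $10$.
\end{proof}

We will use twice the following elementary fact: any three lines lie on a (possibly singular) quadric, and this quadric contains every line that meets them at three distinct points.


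\section{Analytic prerequisites}\label{sec:analytic}

Let us call a subset of a four-manifold \emph{thin} if it is closed and $\haus^3$-null.

\begin{lemma}\label{thin}
Let $\Lambda$ be a thin subset of an open set $U\subseteq\hh$.
\begin{enumerate}
\item If $u\in C^1(U\setminus\Lambda)$ is bounded and $du\in L^2$, then $u\in W^{1,2}_{loc}(U)$.
\item If $U$ is connected, so is $U\setminus\Lambda$. The same holds in any connected four-manifold.
\item If $1\le s\le2$ and $\haus^{4-s}(\Lambda)=0$, then each $\eta\in C_c^\infty(U)$ is the limit, in $W^{1,s}$ and almost everywhere, of Lipschitz functions with compact support in $U\setminus\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost every line parallel to a coordinate axis misses $\Lambda$, whence property 1. Property 2 follows by applying it to locally constant functions. For property 3, cover $\Lambda\cap\operatorname{supp}\eta$ by finitely many balls $B(p_k,r_k)$ with $\sum r_k^{4-s}$ small. Then multiply $\eta$ by the minimum of the standard cutoffs that vanish on $B(p_k,r_k)$ and equal $1$ outside $B(p_k,2r_k)$.
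\end{proof}

The next bound comes from the heat extension method of Nazarov and Volberg \cite{NV}. It is obtained by combining the Hilbert space valued estimate \cite[Theorem 2.3]{PSW} with the identity \cite[Lemma 3.2]{PSW} and the Cauchy-Schwarz inequality.

\begin{theorem}\label{multiplier}
Let $V,W$ be finite-dimensional Euclidean spaces and let $M_{lk}:V\to W$, for $0\le l,k\le3$, be linear maps. Let $\kappa$ be the norm of the map $V^4\to W^4$, $(B_k)_k\mapsto(\sum_kM_{lk}B_k)_l$. For $1<s\le2$, the Fourier multiplier with symbol $|\xi|^{-2}\sum\xi_l\xi_kM_{lk}$ has norm at most $\kappa/(s-1)$ from $L^s(\rr^4,V\otimes\cc)$ to $L^s(\rr^4,W\otimes\cc)$.
\end{theorem}

Finally, we need the main theorem of \cite{Siu}.

\begin{theorem}[Siu]\label{siu}
If $\Theta$ is a closed positive current on a complex manifold, then the set of points where the Lelong number of $\Theta$ is at least $1$ is a closed analytic subset.
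\end{theorem}


\section{Energy of orthogonal complex structures}\label{sec:energy}

We begin with some linear algebra. Endow $\operatorname{Hom}_\rr(\hh,\im\hh)$ with the Hilbert-Schmidt norm. For $c\in\hh$, let $Ec$ be the map $v\mapsto\im(vc)$. The adjoint of $E$ is
$$E^*T=\sum_k\bar e_kT(e_k),$$
and $E^*E=3$. Thus the orthogonal projection of $T$ onto $V=\ker E^*$ is
$$T^0=T-\tfrac13EE^*T,\qquad |T^0|^2=|T|^2-\tfrac13|E^*T|^2 .$$
We write $\xi\otimes w$ for the map $v\mapsto\langle\xi,v\rangle w$, so that $E^*(\xi\otimes w)=\bar\xi w$. We also write $P_I$ for the orthogonal projection of $\hh$ onto $\cc_I^\perp$.

\begin{lemma}\label{algebra}
Let $I\in\s$. The real linear maps $T:\hh\to\cc_I^\perp$ with $T(Iv)=IT(v)$ are the maps $T=P_IEc$ with $c\in\hh$. They satisfy
$$|T|^2=2|c|^2,\qquad E^*T=2c,\qquad |T^0|^2=\tfrac23|c|^2 .$$
\end{lemma}

\begin{proof}
The map $v\mapsto P_I(vc)$ commutes with left multiplication by $I$ and has singular values $|c|,|c|,0,0$. This gives the first formula and, by counting dimensions, the first statement. By polarization, $\langle E^*T,c'\rangle=\langle P_IEc,P_IEc'\rangle=2\langle c,c'\rangle$ for all $c'\in\hh$. The last formula follows.
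\end{proof}

To each OCS $J$ we can therefore associate an $\hh$-valued function $c$ such that
\begin{equation}\label{defc}
dJ(v)=P_J(vc).
\end{equation}
For a compactly supported map $u$, the component $E^*du$ can be recovered from $(du)^0$ by a singular integral. Its norm turns out to be small enough to be played against Lemma \ref{algebra}.

\begin{proposition}\label{operator}
Let $R$ be the Fourier multiplier, from $V$-valued to $\hh$-valued functions on $\hh$, whose symbol is $B\mapsto\frac34|\xi|^{-2}\,\bar\xi B(\xi)$. Then
\begin{equation}\label{reproduce}
\tfrac12E^*du=R\big((du)^0\big)
\end{equation}
for all compactly supported Lipschitz maps $u:\hh\to\im\hh$. Moreover, there exists $s\in(1,5/3)$ such that $R$ has norm less than $\sqrt{3/2}$ both on $L^2$ and on $L^s$.
\end{proposition}

\begin{proof}
Let $|\xi|=1$ and $w\in\im\hh$. We have $(\xi\otimes w)^0(\xi)=w-\frac13\im(\xi\bar\xi w)=\frac23w$. Hence the symbol maps $(\xi\otimes w)^0$ to $\frac12\bar\xi w$, which proves \eqref{reproduce}. For $B\in V$,
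$$\langle B(\xi),w\rangle=\langle B,(\xi\otimes w)^0\rangle\le\sqrt{2/3}\,|B||w| .$$
By Plancherel's Theorem, $\|R\|_2\le\frac34\sqrt{2/3}=\frac12\sqrt{3/2}$.

We now apply Theorem \ref{multiplier} to $M_{lk}B=\bar e_kB(e_l)$, and we claim that $\kappa^2\le8/3$. The adjoint of the map $V^4\to\hh^4$ sends $y=(y_l)_l$ to $(C_k^0)_k$, where $C_k(e_l)=\im(e_ky_l)$. Since $\sum_k|C_k|^2=3|y|^2$, it suffices to prove that
\begin{equation}\label{lower}
\sum_k|E^*C_k|^2\ge|y|^2 .
\end{equation}
The sixteen vectors $y=(a\bar e_lb)_l$, with $a,b\in\{1,i,j,k\}$, form an orthogonal basis of $\hh^4$. For such a vector, the identity $\sum_l\bar e_lx\bar e_l=-2\bar x$ gives
$$E^*C_k=\sum_l\bar e_l(e_ka)\bar e_lb-\sum_l\bar e_l\langle be_ka,e_l\rangle=-\bar a\,\bar e_k(2b+\bar b).$$
Thus $y\mapsto(E^*C_k)_k$ is diagonal in this basis, with eigenvalues in $\{\pm1,\pm3\}$. This proves \eqref{lower} and the claim. It follows that $\|R\|_{6/5}\le5\cdot\frac34\sqrt{8/3}=5\sqrt{3/2}$.

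By the Riesz-Thorin Theorem,
$$\|R\|_s\le\frac{10^t}{2}\sqrt{3/2}\qquad\text{for }\ \frac1s=\frac12+\frac t3,\quad 0\le t\le1 .$$
The value $t=3/10$ corresponds to $s=5/3$, and $10^{3/10}<2$ because $10^3<2^{10}$. A slightly larger $t$ gives the desired exponent.
\end{proof}

We are now in a position to prove the basic estimate.

\begin{theorem}\label{energy}
Let $\Lambda$ be a closed subset of an open set $U\subseteq\hh$, with $\dim\Lambda\le7/3$. If $J$ is an OCS on $U\setminus\Lambda$, then $|dJ|^2$ is locally integrable in $U$.
\end{theorem}

\begin{proof}
Let $s$ be as in Proposition \ref{operator}. Since $4-s>7/3$, we have $\haus^{4-s}(\Lambda)=0$. For $\hh$-valued functions $g$ on $\hh$, set
$$Kg=R\big(\mathbf 1_{U\setminus\Lambda}\,(P_JEg)^0\big).$$
By Lemma \ref{algebra} and Proposition \ref{operator}, the linear operator $K$ has norm less than $1$ both on $L^s$ and on $L^2$.

Let $\varphi$ be a Lipschitz function with compact support in $U\setminus\Lambda$. Formula \eqref{reproduce}, applied to $u=\varphi J$, reads
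$$\varphi c=K(\varphi c)+h(\varphi),\qquad h(\varphi)=R\big((\nabla\varphi\otimes J)^0\big)-\tfrac12E^*(\nabla\varphi\otimes J).$$
Since $\varphi c\in L^s$, we deduce that
\begin{equation}\label{neumann}
\varphi c=\sum_{n\ge0}K^nh(\varphi)
\end{equation}
in $L^s$. Now $|J|=1$, so that $\varphi\mapsto h(\varphi)$ is continuous from $W^{1,s}_0(U)$ to $L^s$. By Lemma \ref{thin}, Formula \eqref{neumann} remains true for every $\varphi\in C_c^\infty(U)$. For such a $\varphi$ the function $h(\varphi)$ also belongs to $L^2$, and the series converges in $L^2$ as well. Hence $\varphi c\in L^2$, as desired.
\end{proof}

We record one more identity, for use in Section \ref{sec:liouville}. It is a weak form of the classical relation between the Lee form and the scalar curvatures of a Hermitian surface (compare \cite{G}).

\begin{lemma}\label{lee}
Let $J$ be an OCS on $\hh\setminus\Lambda$, with $\Lambda$ thin, and set $\theta=2J\bar c$. Let $\chi\in C^1(\hh\setminus\Lambda)$ be real and bounded, with bounded support. If $\chi\,dJ$ and $d\chi$ belong to $L^2$, then
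$$\int\chi^2|dJ|^2=-\int d(\chi^2)(\theta).$$
\end{lemma}

\begin{proof}
By Lemma \ref{thin}, $u=\chi J$ belongs to $W^{1,2}(\hh)$. Since $|E^*(\xi\otimes w)|=|\xi\otimes w|$, Plancherel's Theorem gives $\int|E^*du|^2=\int|du|^2$. On the other hand,
\begin{align*}
|E^*du|^2&=|2\chi c+\overline{\nabla\chi}\,J|^2=2\chi^2|dJ|^2+d(\chi^2)(\theta)+|d\chi|^2,\\
|du|^2&=\chi^2|dJ|^2+|d\chi|^2 .\qedhere
\end{align*}
\end{proof}


\section{Classification of singularities}\label{sec:classification}

In this Section and in the next, $\Lambda$ is a thin subset of a domain $U\subseteq\hh$, and $J$ is an OCS on $U\setminus\Lambda$ with graph $X$.

\begin{definition}
A point $p\in\Lambda$ is a \emph{removable singularity} if $J$ extends to an OCS near $p$. It is a \emph{pole} if it is not removable and $|dJ|^2$ is integrable near $p$. In the remaining case, it is an \emph{essential singularity}.
\end{definition}

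By \eqref{defc}, the Jacobian of $q\mapsto(q,J(q))$ equals $1+|c|^2=1+\frac12|dJ|^2$. Hence $p$ is not essential if and only if $X$ has finite volume near $\pi^{-1}(p)$. This shows that the Definition is M\"obius invariant and that it also makes sense at $p=\infty$.

The closure of $X$ need not be analytic over a pole: the graph of $\jj$ is only half of a quadric, and it has boundary $\rr\times\s$. The other half is the graph of $-\jj$, and we now show that this is a general phenomenon. The computation of the boundary of a graph of finite energy is familiar in the theory of Cartesian currents \cite{GMS}.

\begin{theorem}\label{closure}
If $J$ has no essential singularities in $U$, then the closure $D$ of $X\cup\sigma X$ in $\pi^{-1}(U)$ is an analytic hypersurface.
\end{theorem}

\begin{proof}
Integration over $X$ and $\sigma X$ defines a positive current $\Theta$ of locally finite mass. Both surfaces project to $U$ preserving the orientation. We claim that $\Theta(d\eta)=0$ for every compactly supported smooth $3$-form $\eta$ on $U\times\s$.

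Suppose first that each term of $\eta$ contains at most one differential in the variable $I$. Extend $\eta$ to a compactly supported form on $U\times\im\hh$ with the same property. By Lemma \ref{thin}, there are smooth maps $J_n:U\to\im\hh$ converging to $J$ in $W^{1,2}_{loc}$ and almost everywhere. Stokes' Theorem gives $\int_U(\mathrm{id},J_n)^*d\eta=0$. The integrand is a polynomial of degree at most $2$ in $dJ_n$, whose coefficients are bounded continuous functions of $(q,J_n)$. Passing to the limit, $\int_Xd\eta=0$. The same holds for $\sigma X$.

In general, the remaining part of $\eta$ is $\sum_ka_k(q,I)\,dx_k\wedge\omega$, where $\omega$ is the area form of $\s$. Let $\hat a_k(q)$ be the mean of $a_k(q,\cdot)$. The Green operator of $\s$ provides $1$-forms $b_k$ on $\s$, smooth and compactly supported in $q$, with $d_\s b_k=(a_k-\hat a_k)\omega$. Setting $\hat a=\sum\hat a_kdx_k$, we get
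$$\eta+d\Big(\sum_kdx_k\wedge b_k\Big)=\hat a\wedge\omega+\eta',$$
where $\eta'$ is of the type already treated. Therefore
$$\Theta(d\eta)=\int_Ud\hat a\wedge\big(J^*\omega+(-J)^*\omega\big)=0,$$
because the antipodal map changes the sign of $\omega$.

By Theorem \ref{siu}, the points where $\Theta$ has Lelong number at least $1$ form a closed analytic set. It contains $X\cup\sigma X$ and is contained in the support of $\Theta$, so that it equals $D$. It has pure dimension $2$ because $X\cup\sigma X$ is open and dense in it.
\end{proof}

Notice that $\sigma D=D$ and that, for $q\notin\Lambda$, the fiber $\pi^{-1}(q)$ meets $D$ transversally at the two points $(q,\pm J(q))$ and nowhere else. Consequently, if $B\subseteq U$ is a ball, then the line bundle $\mathcal O(D)$ has degree $2$ on every line $\ell_F\subset\pi^{-1}(B)$. This severely restricts the behavior of $D$ along a fiber. After a translation, it suffices to consider the fiber $\ell_0=\{b=0\}$ over the origin.

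\begin{lemma}\label{leading}
In the situation of Theorem \ref{closure}, suppose $0\in U$. There exist $m\in\{0,1,2\}$ and a real quadratic form $Q\ne0$, homogeneous of degree $m$ in $b$, such that each local defining function $g$ of $D$ at a point of $\ell_0$ has the form
$$g[a,b]=\frac{Q(a,b)}{h(a)}+O(|b|^{m+1}),$$
with $h$ holomorphic and nowhere zero. If $m=2$ and $\lambda(b)$ is a linear factor of $Q$, then $D$ contains a neighborhood of $\ell_0$ in the plane $\{\lambda(b)=0\}$.
\end{lemma}

\begin{proof}
Cover $\ell_0$ by small open sets where $D$ has defining functions $g_k$, and expand each $g_k$ in powers of $b$. Let $Q_k(a,b)$ be the first term that does not vanish identically. Its degree $m$ in $b$ does not depend on $k$, and its coefficients are homogeneous of degree $-m$ in $a$.

The cocycle $g_k/g_l$ defines a line bundle of degree $2$ on $\ell_0$. Hence it equals $h_l/h_k$ on $\ell_0$, for some nowhere vanishing holomorphic functions $h_k(a)$, homogeneous of degree $2$. The functions $h_kQ_k$ then glue to a polynomial $Q\ne0$ in $b$, whose coefficients are holomorphic in $a\in\cc^2\setminus\{0\}$ and homogeneous of degree $2-m$. It follows that $m\le2$ and that $Q$ is a quadratic form.

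Different choices multiply $Q$ by a holomorphic function on $\ell_0$, that is, by a constant. Since $\sigma D=D$, the form $\overline{Q(ja,jb)}$ is thus a multiple of $Q$, and we can rescale $Q$ to be real.

Finally, let $m=2$. If the restrictions of the $g_k$ to the plane $\{\lambda(b)=0\}$ did not vanish identically near $\ell_0$, they would vanish along $\ell_0$ to some finite order $m'\ge3$. The same gluing argument, carried out in the plane, would give $m'\le2$.
\end{proof}

If $m=0$, then $Q$ has two distinct zeros on $\ell_0$ by Lemma \ref{quadrics}. Over a small ball $B$ centered at $0$, the set $D$ then consists of two disjoint smooth graphs. Since $B\setminus\Lambda$ is connected, one of them extends $J$. At a pole we therefore have $m=1$ or $m=2$, and we call $m$ the \emph{order} of the pole.


\section{Poles and regular functions}\label{sec:poles}

Together with Theorem \ref{energy}, the next result proves Theorem \ref{local}.

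\begin{theorem}\label{poles}
Let $p$ be a pole of $J$.
\begin{enumerate}
\item If $p$ has order $1$, then $J=\jj^f$ near $p$, where $f(q)=p+\sum_{n\ge1}q^na_n$ is regular near $0$ and $a_1\ne0$.
\item If $p$ has order $2$, then $J(q)=(q-p)I(q-p)^{-1}$ throughout $U\setminus\Lambda$, for some $I\in\s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $p=0$, and apply Lemma \ref{leading} over a ball where the energy is finite.

If $m=2$, then near $\ell_0$ the set $D$ contains a plane $\{b\in\cc b_0\}$. Over $\hh\setminus\{0\}$, this plane is the graph of $q\mapsto qIq^{-1}$, where $I=b_0^{-1}ib_0$. After changing the sign of $I$ if necessary, $J(q)=qIq^{-1}$ on an open set. By real analyticity, the same holds on the connected set $U\setminus\Lambda$.

Now let $m=1$, so that $Q=Q_\psi$ with $\psi(q)=\im(q\psi_1)$ and $\psi_1\ne0$. We look for the lines near $\ell_0$ that are contained in $D$. Choose three distinct points $[x_k,0]\in\ell_0$, with defining functions $g_k$ of $D$ near them. Define a holomorphic map $\Psi$ from a neighborhood of $0$ in $\hh_\cc$ to $\cc^3$ by
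$$\Psi_k(\alpha,\beta)=g_k[x_k,x_k\alpha+ix_k\beta],\qquad k=1,2,3 .$$
Since $\mathcal O(D)$ has degree $2$ on $\ell_F$, we have $\Psi(F)=0$ if and only if $\ell_F\subset D$. In particular $\Psi(0)=0$.

By Lemma \ref{leading}, $F\in\ker d\Psi_0$ if and only if $Q$ vanishes at the three corresponding points of $\ell_F$, hence on all of $\ell_F$. By Lemma \ref{quadrics}, this means that
$$\im(\alpha\psi_1)+I\re(\beta\psi_1)+I\times\im(\beta\psi_1)\in\rr I\qquad\text{for all }I\in\s .$$
Comparing $I$ with $-I$, we see that this happens exactly when $\alpha\psi_1$ and $\beta\psi_1$ are real. Thus the kernel has complex dimension $1$, and $\Psi$ is a submersion at $0$.

The set $\Psi^{-1}(0)$ is therefore a smooth complex curve near $0$, on which
$$z=\re(\alpha\psi_1)+i\re(\beta\psi_1)$$
is a holomorphic coordinate. Since $\sigma D=D$, its parametrization satisfies $F(\bar z)=\overline{F(z)}$. Hence $F(z)=\sum_{n\ge1}z^n(a_n,0)$ with $a_n\in\hh$ and $a_1=\psi_1^{-1}$.

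The regular function $f(q)=\sum_{n\geq1}q^na_n$ is related to $F$ by \eqref{stem}, so that $(f(x+Iy),I)\in D$ for all $I\in\s$ and all small $x,y$. As $df_0(v)=va_1$, the function $f$ is a diffeomorphism on a small ball $B$ centered at $0$. We conclude that $J\circ f=\pm\jj$ on $B\setminus(\rr\cup f^{-1}(\Lambda))$. This set is connected, so the sign is constant. If it is negative, we replace $f(q)$ by $f(-q)$.
\end{proof}

We derive the following description.

\begin{theorem}[Structure of the poles]\label{structure}
Either $J$ has a pole of order $2$ and no other non removable singularity, or its poles form a (possibly empty) real analytic submanifold of dimension $1$. Every germ of non singular real analytic curve is the set of poles of a germ of OCS, which is unique up to sign.
\end{theorem}

\begin{proof}
The structure $\jj$ has no limit at the points of $\rr$, and $|d\jj|^2=2|\im q|^{-2}$ is locally integrable. Hence, for $f$ as in Theorem \ref{poles}, the poles of $\jj^f$ near $p$ are the points $f(t)$ with $t$ real. This proves the first statement. It also proves existence, since every non singular real analytic curve has a parametrization $t\mapsto p+\sum_{n\ge1}t^na_n$ with $a_1\neq0$.

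Two such parametrizations differ by a real power series $\phi$ with $\phi(0)=0$ and $\phi'(0)\neq0$. The corresponding regular functions are $f$ and $f\circ\phi$, and $\jj\circ\phi=\pm\jj$ near $0$. Uniqueness follows.
\end{proof}

\begin{corollary}\label{essential}
The set of essential singularities of $J$ has dimension greater than $7/3$ in every neighborhood of each of its points.
\end{corollary}

\begin{proof}
Suppose it has dimension at most $7/3$ in some open set. By Theorem \ref{structure}, so does the closed set of all non removable singularities. Extend $J$ over the removable ones and apply Theorem \ref{energy}: the open set contains no essential singularity.
\end{proof}


\section{Liouville Theorem}\label{sec:liouville}

We now turn to the global problem. In this Section $\Lambda$ is a thin subset of $S^4$, and $J$ is an OCS on $S^4\setminus\Lambda$. Its graph $X$ is connected by Lemma \ref{thin}.

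\begin{proposition}\label{global}
If $J$ has no essential singularities in $S^4$, then it has the form \eqref{standard}, and it is M\"obius equivalent to a constant or to $\jj$.
\end{proposition}

\begin{proof}
By Theorem \ref{closure} and Chow's Theorem, the closure $D$ of $X\cup\sigma X$ is an algebraic surface in $\cp^3$. Its degree is $2$, as we see by intersecting it with a fiber over $S^4\setminus\Lambda$. Since $\sigma D=D$, it is the zero set of a real form $Q_\psi$. By Lemma \ref{quadrics}, $\psi$ does not vanish outside $\Lambda$ and $J=\pm\psi/|\psi|$. The sign is constant and can be absorbed in $\psi$.

If $\psi_2=0$, then $J$ is constant or $J(q)=\jj(q\psi_1+\psi_0)$ with $\psi_1\ne0$. If $\psi_2\ne0$, define $p$ by $\psi_1=-2\psi_2\bar p$, so that
$$\psi(q)=(q-p)\psi_2\overline{(q-p)}+\psi(p).$$
When $\psi(p)=0$, the structure $J$ is the image of a constant under an inversion. Otherwise the zeros of $\psi$ form a circle, which a M\"obius transformation takes to $\rr\cup\{\infty\}$. The transformed quadric contains the fibers over $\rr$. The corresponding polynomial vanishes on $\rr$, so it is a real multiple of $\im q$. Hence $J$ is equivalent to $\pm\jj$, and $q\mapsto-q$ exchanges the two signs.
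\end{proof}

Let us say that $J$ is \emph{ruled} if each point of some non empty open subset of $X$ lies on a germ of projective line contained in $X$. For ruled structures, we can bound the energy under the sole assumption that $\Lambda$ is thin. The lines project to round spheres that are disjoint outside $\Lambda$, and we will control the energy by means of the volume they fill.

\begin{theorem}\label{ruled}
If $J$ is ruled, then it has no essential singularities.
\end{theorem}

\begin{proof}
We must prove that $X$ has finite volume. This is clear if $X$ lies on a plane or a quadric, so we suppose that it does not. We proceed in four steps.

\medskip\noindent\emph{Step 1: the ruling.}
Consider the pairs $(x,\ell)$ such that $x\in X\cap\ell$ and the germ of the line $\ell$ at $x$ lies in $X$. They form a closed analytic subset of $\mathbb P(TX)$. Its projection to $X$ is proper, and it has finite fibers because $X$ is not planar. The image is analytic and has interior points, so it equals $X$.

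Outside a proper analytic subset of $X$, this projection is an unbranched covering. The covering has only one sheet. Otherwise, $X$ would locally carry two rulings, and it would lie on the quadric through three lines of one of them. We thus obtain a holomorphic map $x\mapsto L(x)\in\mathbb G$. It is non constant, and it is constant along the germs of lines in $X$, so that its generic rank is $1$.

The points where $L$ is undefined or has rank $0$ form a closed subset of $X$ of dimension at most $2$. We add their projections to $\Lambda$, which remains thin. Then $L$ has rank $1$ on all of $X$, and $L(x)$ is the only line whose germ at $x$ lies in $X$. No $L(x)$ is a fiber of $\pi$, since $X$ is a graph. After a M\"obius transformation, we may also assume that $\Lambda$ is contained in a ball $B(0,\rho)$.

\medskip\noindent\emph{Step 2: whole lines lie in $X$.}
Cover $X$ by countably many open sets, each of which is mapped by $L$ onto an embedded holomorphic disc of $\mathbb G$. Let $\Delta$ be one of these discs. Set
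$$Y=\{(x,\ell):x\in\ell\in\Delta\},\qquad e(x,\ell)=x,\qquad \Phi=\pi\circ e .$$
The map $e$ takes some open subset of $Y$ biholomorphically onto an open subset of $X$. Hence the critical set $N$ of $\Phi$ is a proper real analytic subset of $Y$.

We claim that $\dim N\le2$. If not, $N$ contains a connected real hypersurface $M$ near which $e$ is an embedding and on which $\Phi_{|_M}$ has constant rank. Along $M$, the kernel of $d\Phi$ is a complex line, and it therefore meets $TM$ non trivially. So each fiber of $\Phi_{|_M}$ contains a curve. Since $\pi$ is injective on every $\ell\in\Delta$, it follows that, for $q\in\Phi(M)$, the line $\pi^{-1}(q)$ meets uncountably many lines of $\Delta$. It then meets all of them, because incidence is an analytic condition. Furthermore, $\Phi_{|_M}$ is not constant, because $e(M)$ has dimension $3$. Thus three disjoint lines meet all the lines of $\Delta$, and $X$ lies on a quadric. This contradiction proves the claim.

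It follows that $\Phi^{-1}(\Lambda)$ is thin, so that $Y_0=Y\setminus\Phi^{-1}(\Lambda)$ is connected and has full measure. By analytic continuation $e(Y_0)\subseteq X$, whence $L(x)=\ell$ for all $(x,\ell)\in Y_0$. We conclude that $e$ maps $Y_0$ biholomorphically onto $L^{-1}(\Delta)$. In particular, only one line of $L(X)$ meets $\pi^{-1}(\infty)$.

\medskip\noindent\emph{Step 3: integration along the lines.}
Let $\mathcal C=\{F\in\hh_\cc:\ell_F\in L(X)\}$. This is a countable union of holomorphic discs. We denote by $dA$ its area measure and by $\nabla$ its tangential gradient. The function $r(\alpha,\beta)=|\beta|$ is positive on $\mathcal C$, and $|\nabla r|\le1$. By composing with $L$, we regard each real $\chi\in C_c^\infty(\hh_\cc)$ also as a smooth function on $\hh\setminus\Lambda$, with bounded support. We claim that
\begin{align}
\int_\hh\chi^2&\ge\frac{4\pi}3\int_{\mathcal C}\chi^2r^2\,dA,&
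\int_\hh\chi^2|dJ|^2&=8\pi\int_{\mathcal C}\chi^2\,dA,\label{first}\\
\int_\hh|d\chi|^2&=4\pi\int_{\mathcal C}r^2|\nabla\chi|^2\,dA,&
\int_\hh d\chi(\theta)&=4\pi\int_{\mathcal C}\langle\nabla\chi,\nabla r^2\rangle\,dA,\label{second}
\end{align}
the last formula being valid when $d\chi(\theta)$ is integrable.

Partition $\mathcal C$ into countably many Borel subsets of discs. By Step 2, it suffices to change variables over one disc $z\mapsto F(z)$. There, $\Phi(z,I)=\alpha+I\beta$, $J\circ\Phi=I$ and $dA=(|\alpha_x|^2+|\beta_x|^2)\,dx\,dy$. Write
$$w=\alpha_x+I\beta_x=(\lambda+\nu)\beta,\qquad\lambda\in\cc_I,\quad\nu\in\cc_I^\perp .$$
Identifying the $z$-plane with $\cc_I$, we have
$$d\Phi(\zeta,\tau)=\zeta w+\tau\beta=(\zeta\lambda+\zeta\nu+\tau)\beta\qquad\text{for }\zeta\in\cc_I,\ \tau\in\cc_I^\perp .$$
Hence $\Phi$ has Jacobian $\mathcal J=r^4|\lambda|^2$, and $d\Phi^{-1}$ maps $v\beta$ to
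\begin{equation}\label{inverse}
\zeta=(v-P_Iv)\lambda^{-1},\qquad\tau=P_I\big(v(1-\lambda^{-1}\nu)\big).
\end{equation}
Comparing with \eqref{defc}, we get $\beta c=1-\lambda^{-1}\nu$. Therefore
$$\mathcal J|dJ|^2=2|w|^2,\qquad\mathcal J|d\chi|^2=r^2(\chi_x^2+\chi_y^2).$$
The mean of $|w|^2$ over $I\in\s$ is $|\alpha_x|^2+|\beta_x|^2$. This proves the second formula in \eqref{first} and the first in \eqref{second}.

For the other two, set $a=\alpha_x\bar\beta$ and $b=\beta_x\bar\beta$. As $r^2\lambda$ is the $\cc_I$-component of $w\bar\beta=a+Ib$,
$$r^2\lambda=\big(\re a-\langle b,I\rangle\big)+I\big(\re b+\langle a,I\rangle\big).$$
The mean of $\mathcal J$ is thus
$$(\re a)^2+(\re b)^2+\tfrac13\big(|\im a|^2+|\im b|^2\big)\ \ge\ \tfrac13r^2\big(|\alpha_x|^2+|\beta_x|^2\big),$$
which gives the inequality in \eqref{first}. Finally, $\theta\beta^{-1}=2r^{-2}I\,\overline{\beta c}$ has $\cc_I$-component $2r^{-2}I$. By \eqref{inverse}, the component $\zeta$ of $d\Phi^{-1}(\theta)$ satisfies $\mathcal J\zeta=2Ir^2\bar\lambda$. As a vector of the $z$-plane, this has mean
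$$(2\re b,2\re a)=\big(2\langle\beta_x,\beta\rangle,2\langle\beta_y,\beta\rangle\big)=(\partial_xr^2,\partial_yr^2),$$
where we used $\alpha_x=\beta_y$. The last formula follows.

\medskip\noindent\emph{Step 4: the estimate.}
Choose $\eta\in C_c^\infty(\hh_\cc)$ equal to $1$ near $\{|\alpha|\le\rho,|\beta|\le\rho\}$. The set $X_\infty=X\setminus\pi^{-1}(B(0,\rho))$ is compact, so that $L(X_\infty)$ is covered by finitely many compact pieces of holomorphic discs. If $\eta$ is not identically $1$ near a line of $L(X)$, then this line leaves $\pi^{-1}(B(0,\rho))$, and it belongs to $L(X_\infty)$ by Step 2. In particular, $\nabla\eta$ vanishes outside a subset of $\mathcal C$ of finite area. Moreover, by \eqref{first},
\begin{equation}\label{volume}
\int_{\mathcal C}\eta^2r^2\,dA<\infty .
\end{equation}

For $\varepsilon>0$, let $h$ be smooth and non decreasing, with $h=0$ on $[0,\varepsilon]$ and $h=1$ on $[2\varepsilon,\infty)$. Set $\chi=\eta\,h(r)$. By \eqref{volume}, both $\int\chi^2dA$ and $\int r^2|\nabla\chi|^2dA$ are finite. By Step 3, Lemma \ref{lee} applies to $\chi$, and it gives
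$$2\int_{\mathcal C}\chi^2\,dA=-\int_{\mathcal C}\langle\nabla\chi^2,\nabla r^2\rangle\,dA\le\int_{\mathcal C}|\nabla\eta^2|\,|\nabla r^2|\,dA .$$
Here we used that $\langle\nabla h(r)^2,\nabla r^2\rangle\ge0$. The right-hand side is finite and independent of $\varepsilon$. Letting $\varepsilon\to0$ and using \eqref{first}, we obtain $\int_\hh\eta^2|dJ|^2<\infty$.

Hence the part of $X$ where $\eta\circ L=1$ has finite volume. The remaining part is contained in the union of the lines of $L(X_\infty)$, which also has finite volume.
\end{proof}

The main result now follows.

\begin{proof}[Proof of Theorem \ref{main}]
The set $\Lambda\cup\{\infty\}$ is thin in $S^4$. In case (i), there are no essential singularities by Theorem \ref{energy}, applied before and after an inversion. In case (ii), $J$ is ruled, and there are none by Theorem \ref{ruled}. We conclude by Proposition \ref{global}.
\end{proof}

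Combining case (ii) with Theorem \ref{poles}, we see that one pole is enough to determine the global picture.

\begin{corollary}\label{onepole}
If an OCS on the complement of a thin subset of $S^4$ has at least one pole, then it has the form \eqref{standard}.
\end{corollary}

The example studied in \cite{GSS} shows that thinness cannot be relaxed, either here or in Theorem \ref{main}(ii).

\begin{example}\label{sharp}
Let $f(q)=q^2+qi$ and $\Omega=\{\re q>0\}$. For each $v\in\hh$, there is a factorization $f(q)-v=(q-q_1)*(q-q_2)$, with $\re q_1+\re q_2=0$. If $\re q_1\ne0$, then $f-v$ has exactly two zeros, with opposite real parts (see \cite[Section 3]{St}). Hence $f$ is injective on $\Omega$, and it only omits points of $f(\im\hh)\subset\rr+j\rr+k\rr$.

The structure $\jj^f$ is defined on the connected set $f(\Omega\setminus\rr)$. It has poles along the half parabola $\{t^2+ti:t>0\}$, so it is not of the form \eqref{standard}. The complement of its domain lies in the union of this curve and of a hyperplane. After an inversion and a dilation, its $\haus^3$-measure is as small as we please.
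\end{example}

We end this Section with a consequence for regular functions. The complex disc can be mapped conformally onto the complement of any Jordan arc going to infinity. Over the quaternions, the functions that omit a thin set are far more rigid. Recall that a function is \emph{slice preserving} if it maps each $\cc_I$ into itself, and that $g^{-*}$ denotes the inverse of $g$ for the product $*$.

\begin{corollary}
Let $f$ be an injective regular function on a symmetric slice domain $\Omega$, with $\haus^3(\hh\setminus f(\Omega))=0$. Then $f(\Omega\cap\rr)$ lies on a circle or a line, and
$$f=(m_{11}+\phi\,m_{21})^{-*}*(m_{12}+\phi\,m_{22})$$
for some $(m_{kl})\in GL(2,\hh)$ and some slice preserving semiregular function $\phi$ on $\Omega$.
\end{corollary}

\begin{proof}
By \cite[Section 3]{GSS}, $f$ is a diffeomorphism onto an open set. Theorem \ref{main}(ii) applies to $\jj^f$ on $f(\Omega\setminus\rr)$. As $\jj^f$ has no limit at the points of $f(\Omega\cap\rr)$, these points lie in the image of $\rr\cup\{\infty\}$ under a transformation \eqref{moebius}.

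The function $m_{21}*f-m_{22}$ does not vanish identically, because $f$ is not constant and the matrix is invertible. Since semiregular functions form a division ring \cite[Section 7]{St}, we may set
$$\phi=(m_{12}-m_{11}*f)*(m_{21}*f-m_{22})^{-*}.$$
At real points, $*$ is the pointwise product. Hence, for real $t$, the value $\phi(t)$ is the preimage of $f(t)$ under \eqref{moebius}, which is real. Thus $\phi$ is slice preserving, and $(m_{11}+\phi\,m_{21})*f=m_{12}+\phi\,m_{22}$. The first factor does not vanish identically, again because the matrix is invertible.
\end{proof}


\section{Casorati-Weierstrass Theorem}\label{sec:casorati}

Our last result holds for arbitrary thin sets. It uses the fact, going back to \cite{W}, that an OCS is harmonic in a stereographic coordinate.

\begin{theorem}[Casorati-Weierstrass]\label{casorati}
Let $\Lambda$ be a thin subset of a domain $U\subseteq\hh$ and let $J$ be an OCS on $U\setminus\Lambda$. If $p\in\Lambda$ is not removable, then $J(B\setminus\Lambda)$ is dense in $\s$ for every ball $B\subseteq U$ centered at $p$.
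\end{theorem}

\begin{proof}
Suppose that $J(B\setminus\Lambda)$ is not dense. After a rotation, it omits a neighborhood of $-i$. Then $J=(1+\mu j)^{-1}i(1+\mu j)$ for a bounded function $\mu:B\setminus\Lambda\to\cc$. Write $q=z+wj$ with $z,w\in\cc$. The forms of type $(1,0)$ for $J$ are spanned by the two components of
$$(1+\mu j)\,dq=(dz-\mu\,d\bar w)+(dw+\mu\,d\bar z)j .$$
Equation \eqref{ocs} says that $d\mu$ has type $(1,0)$, that is,
$$\mu_{\bar z}=\tfrac12(\mu^2)_w,\qquad\mu_{\bar w}=-\tfrac12(\mu^2)_z .$$
Since $\mu$ is bounded, Lemma \ref{thin} with $s=1$ shows that these equations hold in the sense of distributions on all of $B$. They imply $\mu_{z\bar z}+\mu_{w\bar w}=0$. By Weyl's Lemma, $\mu$ extends smoothly to $B$, and the extension solves the same equations. Hence $p$ is removable.
\end{proof}

We can now say precisely what is left open. Suppose that an OCS on the complement of a thin subset of $S^4$ were not of the form \eqref{standard}. By Theorem \ref{ruled} and Corollary \ref{onepole}, it would not be ruled and it would have no poles. By Proposition \ref{global} and Corollary \ref{essential}, its essential singularities would form a non empty set of dimension greater than $7/3$ near each of its points. By Theorem \ref{casorati}, it would take a dense set of values near each of them. We do not know whether such a structure exists.


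\end{document}
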